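\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title[Isoparametric hypersurfaces and four-forms]{Isoparametric hypersurfaces in Hilbert space, transnormal functions and four-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isoparametric hypersurface of a Hilbert space is a regular leaf of a singular riemannian foliation whose sections are straight lines. The standard source of examples is to lift hypersurfaces of compact Lie groups by parallel transport.

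We prove that for every pair of multiplicities there is an infinite dimensional family of pairwise noncongruent irreducible isoparametric hypersurfaces with the same principal curvatures. They have no symmetries and they are not lifts. They are obtained by keeping a transnormal function fixed and changing the flat metric by a path of four-forms.

We also determine all congruences between these hypersurfaces. It follows that isoparametric hypersurfaces of Hilbert space cannot be classified by countably many Borel invariants.
\end{abstract}

\maketitle

\section{Introduction}

We prove two theorems about isoparametric hypersurfaces, in the sense of Terng~\cite{Te89}, of the separable infinite dimensional Hilbert space. A round sphere carries only finitely many isoparametric families of hypersurfaces up to congruence. The first theorem shows that in Hilbert space such families depend on arbitrary functions, and that the lifting construction of Terng and Thorbergsson~\cite{TT} (Definition~\ref{dfn-lift}) does not produce all of them.

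\begin{teo}\label{teo-family}
Let $m_0$ and $m_1$ be positive integers. There is a family $\{M_a\}$ of complete connected irreducible isoparametric hypersurfaces of Hilbert space with multiplicities $(m_0,m_1)$, indexed by a nonempty open subset of $L^\infty[0,1]$, such that:
\begin{enumerate}
\item[(a)] all $M_a$ have the same principal curvatures, and no two of them are congruent;
\item[(b)] the identity is the only ambient isometry that preserves $M_a$;
\item[(c)] no $M_a$ is a lift, even up to euclidean factors.
\end{enumerate}
\end{teo}

The second theorem contains the construction and solves its congruence problem. Let $N\geq5$, $\g=\mathfrak{so}(N)=\Lambda^2\R^N$ and $H=L^2([0,1],\g)$. Fix a unit vector $e\in\R^N$. For $u\in H$ let $g_u$ solve $\dot g_u=ug_u$, $g_u(0)=1$, and put
\[
\Phi:H\to S^{N-1},\qquad \Phi(u)=g_u(1)e .
\]
A four-form on $\R^N$ can be read as a symmetric operator on $\g$. Let $\Omega$ be the open set of those $\omega\in L^\infty([0,1],\Lambda^4\R^N)$ for which $1+\omega(t)$ is uniformly positive definite. For $\omega\in\Omega$, let $V_\omega$ be $H$ with the inner product
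\[
\langle u,v\rangle_\omega=\int_0^1\langle(1+\omega(t))^{-1}u(t),v(t)\rangle\,dt .
\]
An $H^1$-path $h:[0,1]\to O(N)$ acts on $H$ by the \emph{gauge transformation} $h*u=\Ad(h)u+\dot hh^{-1}$, and on $\Omega$ by $(h\cdot\omega)(t)=h(t)\cdot\omega(t)$.

\begin{teo}\label{teo-congruence}
Let $Q$ be a compact connected isoparametric hypersurface of $S^{N-1}$, $N\ge5$. Let $M_Q=\Phi^{-1}(Q)$ and $\omega\in\Omega$.
\begin{enumerate}
\item[(a)] $M_Q$ is a complete connected irreducible isoparametric hypersurface of $V_\omega$. It has the multiplicities of $Q$, and its principal curvatures do not depend on $\omega$.
\end{enumerate}
Assume in addition that $Q$ is not a hypersphere.
\begin{enumerate}
\item[(b)] Let $\tilde Q\subset S^{N-1}$ be another compact connected isoparametric hypersurface and let $\tilde\omega\in\Omega$. The isometries from $V_\omega$ onto $V_{\tilde\omega}$ that carry $M_Q$ onto $M_{\tilde Q}$ are exactly the gauge transformations with
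\[
h(0)e=e,\qquad h(1)Q=\tilde Q,\qquad h\cdot\omega=\tilde\omega .
\]
\item[(c)] $M_Q\subset V_\omega$ is a lift up to euclidean factors if and only if $\omega=0$.
\end{enumerate}
\end{teo}

Part~(b) rules out a classification by numerical invariants. In the next statement $\Omega$ carries the $L^2$-topology.

\begin{cor}\label{cor}
Let $Q$ be as above and not a hypersphere. Let $I_1,I_2,\ldots$ be real Borel functions on $\Omega$ which depend only on the congruence class of $M_Q\subset V_\omega$. Then there are uncountably many pairwise noncongruent hypersurfaces $M_Q\subset V_\omega$ that have the same sequence $(I_1(\omega),I_2(\omega),\ldots)$.
\end{cor}

Isoparametric foliations of euclidean and Hilbert spaces are the model cases of singular riemannian foliations with flat sections. The transverse structure of such foliations is well understood. Heintze, Liu and Olmos~\cite{HLO} proved a restriction theorem of Chevalley type for isoparametric submanifolds. Alexandrino and Gorodski~\cite{AG} described the basic forms of a foliation with sections in terms of a section. For compact leaves and flat sections in a simply connected manifold, they also used the invariants of the Weyl group to write the leaves as level sets of a transnormal map. The question then is how many foliations of a given space share these transverse data.

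For hypersurfaces of spheres the answer is finite. This follows from the classification which rests on the work of M\"unzner~\cite{Mu}, includes the inhomogeneous examples of Ferus, Karcher and M\"unzner~\cite{FKM}, and was completed by Chi; see~\cite{Chi} and the references there.

In Hilbert space, homogeneous examples were constructed as orbits of gauge actions by Terng~\cite{Te89,Te95} and by Pinkall and Thorbergsson~\cite{PiTh}. In codimension at least two, Heintze and Liu~\cite{HL} proved that every full irreducible example is homogeneous. Gorodski and Heintze~\cite{GH,GH2} established rigidity results and constructed an affine root system, guided by the conjecture that all these examples come from symmetric spaces of affine Kac--Moody type.

In codimension one, Terng and Thorbergsson~\cite{TT} obtained inhomogeneous examples by lifting those of~\cite{FKM}. This is the closest earlier work, and the case $\omega=0$ of Theorem~\ref{teo-congruence}(a) is essentially due to them. As far as we know, every earlier construction starts from a submanifold of a compact group with a bi-invariant metric, or of a quotient of such a group; see also Koike~\cite{Ko}.

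\medskip

The hypersurfaces of Theorem~\ref{teo-congruence} share much more than their transverse data. The foliation of $H$ and the function that defines it do not depend on $\omega$, and this function satisfies the same transnormality equation in every $V_\omega$. The reason is that its differential is always a path of decomposable two-vectors, on which the quadratic form of a four-form vanishes. Adding a four-form without affecting decomposable vectors is Thorpe's device from the study of curvature operators~\cite{Th}; Bettiol and Mendes~\cite{BM} studied its behavior under riemannian submersions. Here it is applied to the ambient metric. To tell the hypersurfaces apart, we recover the algebra $L^\infty[0,1]$, and then the interval itself, from the Gauss image. This step is modeled on theorems of Banach--Stone type.

Our results concern codimension one only. They do not decide whether every \emph{homogeneous} isoparametric hypersurface of Hilbert space is a lift.

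\section{Facts about isoparametric hypersurfaces and four-forms}

This section collects the definitions and the known results that we need, together with three elementary lemmas.

\begin{dfn}[\cite{Te89}]
Let $M$ be a closed connected hypersurface of a separable Hilbert space $V$, with a unit normal field $n$. It is \emph{proper Fredholm} if the map $(u,s)\mapsto u+sn(u)$ is proper and Fredholm on $M\times[-r,r]$ for every $r$. It is \emph{isoparametric} if, in addition, the shape operators $A=-dn$ at any two points are orthogonally equivalent. It is \emph{irreducible} if it is not a cylinder, that is, if its normals span a dense subspace of $V$.
\end{dfn}

By a \emph{symmetry} of $M$ we mean an isometry of $V$ onto itself that maps $M$ onto $M$. Such isometries are affine.

The focal points on a normal line of an irreducible isoparametric hypersurface of infinite dimension are equally spaced. Their multiplicities alternate between two values $m_0,m_1$, the \emph{multiplicities} of $M$. The corresponding statement for spheres is the following.

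\begin{teo}[\cite{Mu}]\label{teo-Muenzner}
Let $Q\subset S^{N-1}$ be a compact connected isoparametric hypersurface with $d$ distinct principal curvatures. These are $\cot(\theta+j\pi/d)$, $0\le j<d$, for some $\theta\in(0,\pi/d)$. Their multiplicities are $m_{j\bmod2}$, with $m_0=m_1$ if $d$ is odd. Moreover $Q$ is a regular level set of a smooth function $F$ on $S^{N-1}$ with $|\grad F|^2=d^2(1-F^2)$.
\end{teo}

Let $K$ be a compact connected matrix group with a bi-invariant metric and with Lie algebra $\mathfrak k$. The \emph{parallel transport map} $E:L^2([0,1],\mathfrak k)\to K$ is $E(u)=g_u(1)$, where $\dot g_u=ug_u$ and $g_u(0)=1$. We use the following facts from~\cite{Te95,TT}; the convention there differs from ours by $u\mapsto-u$ and $g\mapsto g^{-1}$. The map $u\mapsto g_u$ is a diffeomorphism onto the space of $H^1$-paths in $K$ that start at $1$, the map $E$ is a smooth fibre bundle, and
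\begin{equation}\label{eq-gauge}
g_{h*u}=h\,g_u\,h(0)^{-1}.
\end{equation}
For $K=SO(N)$, formula~\eqref{eq-gauge} holds for all $H^1$-paths $h$ in $O(N)$.

\begin{dfn}\label{dfn-lift}
A \emph{lift} is a hypersurface congruent to a connected component of $E^{-1}(R)$, for some $K$ as above and some compact connected hypersurface $R\subset K$. A hypersurface $M$ is a \emph{lift up to euclidean factors} if $M\times V_1$ is congruent to $P\times V_2$ for some lift $P$ and some Hilbert spaces $V_1,V_2$.
\end{dfn}

This includes the lifts of compact hypersurfaces from quotients of $K$, in particular from compact symmetric spaces.

\begin{lema}\label{lema-cocompact}
If an irreducible hypersurface $M\subset V$ is a lift up to euclidean factors, then some compact subset of $M$ meets every orbit of the symmetry group in $M$.
\end{lema}

\begin{proof}
Let $P$ be a component of $E^{-1}(R)$. The map $E:P\to R$ is a surjective submersion, so some compact subset of $P$ is mapped onto $R$. If $u,v\in P$ and $E(u)=E(v)$, then $h=g_vg_u^{-1}$ is a based loop. Its gauge transformation is an isometry that preserves the fibres of $E$ and sends $u$ to $v$, so it is a symmetry of $P$. The conclusion therefore holds for $P$, hence for $P\times V_2$, and hence for $M\times V_1$.

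The linear part of a symmetry of $M\times V_1$ preserves the closed span $V$ of the normals. So the symmetry is a product of a symmetry of $M$ and an isometry of $V_1$, and we may project the compact set to $M$.
\end{proof}

We now turn to four-forms. From here on $N\ge5$. We identify $x\wedge y$ with the skew-symmetric map $z\mapsto\langle x,z\rangle y-\langle y,z\rangle x$, and we give $\g$ the inner product for which $\langle Z,x\wedge y\rangle=\langle Zx,y\rangle$. Put
\[
\OO=\{x\wedge y:\ x,y\in\R^N\text{ orthonormal}\}.
\]
This set is an orbit of $SO(N)$, it spans $\g$, and $-\OO=\OO$. A four-form $\alpha$ acts on $\g$ by
\[
\langle\alpha(x\wedge y),z\wedge w\rangle=\alpha(x,y,z,w),
\]
and $h\cdot\alpha$ acts as $\Ad(h)\,\alpha\Ad(h)^{-1}$. Since $\alpha$ is alternating, the skew-symmetric map $\alpha(x\wedge y)$ satisfies
\begin{equation}\label{eq-Pluecker}
\alpha(x\wedge y)\,x=\alpha(x\wedge y)\,y=0,\qquad
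\langle\alpha(x\wedge y),x\wedge y\rangle=0 .
\end{equation}
For a set $I$ of four indices, $\alpha_I$ denotes the corresponding element of the standard basis of $\Lambda^4\R^N$.

\begin{lema}\label{lema-commutant}
An endomorphism of $\g$ that commutes with all four-forms is a scalar. In particular, only $\pm1\in O(N)$ fix all four-forms. Moreover, no nonzero four-form is fixed by $SO(N)$.
\end{lema}

\begin{proof}
The operator $\alpha_I^2$ is the orthogonal projection onto $\Lambda^2\R^I$. As $N\ge5$, the product of these projections over all $I\supset\{i,j\}$ is the projection onto $\R\,e_i\wedge e_j$. So the endomorphism is diagonal in the basis $e_i\wedge e_j$. Commuting with $\alpha_I$ makes its entries agree on disjoint pairs of indices. Two pairs that meet are both disjoint from a third pair, so all entries agree.

If $h$ fixes all four-forms, then $\Ad(h)$ is a scalar automorphism of $\g$. Hence it is the identity, and $h=\pm1$. For the last claim, note that changing the signs of one coordinate in $I$ and one outside $I$ reverses the $\alpha_I$-component of a form.
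\end{proof}

The next lemma is a form of a theorem of Chow~\cite{Chow}. We include the argument.

\begin{lema}\label{lema-Chow}
If $U\in GL(\g)$ and $U\OO=\OO$, then $U=\pm\Ad(h)$ for some $h\in O(N)$.
\end{lema}

\begin{proof}
The maximal linear spaces of decomposable two-vectors are the spaces $x\wedge\R^N$, of dimension $N-1\geq4$, and the spaces $\Lambda^2W$ with $\dim W=3$. So there is a bijection $[x]\mapsto[x']$ of projective space with $U(x\wedge\R^N)=x'\wedge\R^N$. Intersecting two such spaces shows that $U(x\wedge y)$ is a multiple of $x'\wedge y'$. Hence the bijection is a collineation, and it is induced by some $h\in GL(N,\R)$.

Every nonzero decomposable vector is an eigenvector of $(\Lambda^2h)^{-1}U$. This map is therefore a scalar on each $x\wedge\R^N$, and so on all of $\g$. After rescaling $h$ we have $U=\pm\Lambda^2h$. As $U\OO=\OO$, the singular values of $h$ satisfy $s_is_j=1$ for $i\ne j$, so they all equal $1$.
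\end{proof}

Finally we recall a theorem of von Neumann~\cite{vN}: \emph{every automorphism of the real algebra $L^\infty[0,1]$ has the form $a\mapsto a\circ\varphi$, where $\varphi$ is a bimeasurable bijection between two subsets of full measure and both $\varphi$ and $\varphi^{-1}$ preserve null sets.}

\section{Proof of Theorem~\ref{teo-congruence}}

We write $(\cdot,\cdot)$ for the inner product of $H=V_0$, and adjoints of operators on $H$ refer to it. We abbreviate $M=M_Q$ and fix a unit normal field $\nu$ of $Q$.

Consider the Hilbert manifold
\[
B=\{(u,z)\in H\times S^{N-1}:\ z\perp\Phi(u)\}.
\]
A point $(u,z)\in B$ determines the orthonormal pair
\[
x(t)=g_u(t)e,\qquad y(t)=g_u(t)g_u(1)^{-1}z,
\]
which solves $\dot x=ux$, $\dot y=uy$ and ends at $(\Phi(u),z)$. We put $\xi_{u,z}=x\wedge y$. This is an $H^1$-path in $\OO$ that depends smoothly on $(u,z)$, and
\begin{equation}\label{eq-Lax}
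\dot\xi_{u,z}=[u,\xi_{u,z}].
\end{equation}

\begin{lema}\label{lema-submersion}
\begin{enumerate}
\item[(a)] $\Phi:V_\omega\to S^{N-1}$ is a riemannian submersion onto the unit sphere. The horizontal lift of $z$ at $u$ is $(1+\omega)\xi_{u,z}$.
\item[(b)] The formula
\[
\Theta_s(u,z)=\bigl(u+s(1+\omega)\xi_{u,z},\ -\sin s\,\Phi(u)+\cos s\,z\bigr)
\]
defines a smooth flow on $B$. The submersion $\pi(u,z)=(\Phi(u),z)$ carries it to the geodesic flow on the unit tangent bundle of $S^{N-1}$.
\end{enumerate}
\end{lema}

\begin{proof}
Write $\xi=\xi_{u,z}$.

(a) Variation of constants gives $d\Phi_u(v)=g_u(1)\int_0^1g_u^{-1}vg_ue\,dt$. Hence
\[
\langle d\Phi_u(v),z\rangle=\int_0^1\langle vx,y\rangle\,dt=(v,\xi)=\langle v,(1+\omega)\xi\rangle_\omega .
\]
By~\eqref{eq-Pluecker}, $\|(1+\omega)\xi\|_\omega^2=((1+\omega)\xi,\xi)=1$. So the transpose of $d\Phi_u$ with respect to $\langle\cdot,\cdot\rangle_\omega$ is an isometric embedding, which is the assertion.

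(b) Put $u_s=u+s(1+\omega)\xi$ and
\[
x_s(t)=\cos(st)x(t)+\sin(st)y(t),\qquad y_s(t)=-\sin(st)x(t)+\cos(st)y(t).
\]
We have $\xi x_s=y_s$ and $\xi y_s=-x_s$, while $\omega\xi$ annihilates $x_s$ and $y_s$ by~\eqref{eq-Pluecker}. Therefore
\[
\dot x_s=ux_s+sy_s=u_sx_s,\qquad \dot y_s=uy_s-sx_s=u_sy_s .
\]
Since $x_s(0)=e$, we get $\Phi(u_s)=\cos s\,\Phi(u)+\sin s\,z$. Thus $\Theta_s(u,z)=(u_s,y_s(1))$ lies in $B$ and covers the geodesic flow. Its associated path is $x_s\wedge y_s=\xi$, and this gives $\Theta_r\Theta_s=\Theta_{r+s}$.
\end{proof}

For $u\in M$ we write $\xi(u)=\xi_{u,\nu(\Phi(u))}$. By Lemma~\ref{lema-submersion},
\begin{equation}\label{eq-normal}
n(u)=(1+\omega)\xi(u)
\end{equation}
is a unit normal field of $M$ in $V_\omega$. Put
\[
\CC=\{\xi(u):u\in M\},\qquad \DD=\{\xi\in H:\ \xi(t)\in\OO\text{ almost everywhere}\}.
\]

\begin{lema}\label{lema-conormals}
Let $J\subset(0,1)$ be a compact interval.
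\begin{enumerate}
\item[(a)] If $v\in L^2(J,\g)$ and $\zeta:J\to\OO$ solves $\dot\zeta=[v,\zeta]$, then there is $u\in M$ with $u=v$ and $\xi(u)=\zeta$ on $J$. In particular, every smooth path $J\to\OO$ extends to an element of $\CC$.
\item[(b)] The closure of $\CC$ in $H$ is $\DD$, and $\DD$ spans a dense subspace of $H$.
\item[(c)] The continuous functions $t\mapsto\langle\xi(t),\eta(t)\rangle$ with $\xi,\eta\in\CC$ separate the points of $[0,1]$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $J=[t_0,t_1]$ and write $\zeta(t_0)=x_0\wedge y_0$ with $x_0,y_0$ orthonormal. On $[0,t_0]$ take for $u$ a constant whose flow moves $e$ to $x_0$. On $J$ take $u=v$; its flow moves $(x_0,y_0)$ to some orthonormal pair. On $[t_1,1]$ take a constant whose flow moves this pair to $(p,\nu(p))$ for some $p\in Q$. This $u$ has the required properties. The last assertion follows by lifting the smooth path to $SO(N)$.

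(b) The set $\DD$ is closed and contains $\CC$. Since $\OO$ is compact and connected, its elements are $L^2$-limits of step functions with values in $\OO$, and hence of smooth paths in $\OO$. Now apply (a) and let $J$ exhaust $(0,1)$. For a measurable set $X$ and $\zeta\in\OO$, the function $1_X\zeta$ is the mean of the elements $\zeta$ and $(1_X-1_{X^c})\zeta$ of $\DD$. These functions span a dense subspace.

(c) Let $s<t$ and $u\in M$. Choose a smooth path $h$ in $SO(N)$ such that $h(0)e=e$, $h=1$ on $[t,1]$, and $\Ad(h(s))$ does not fix $\xi(u)(s)$. This is possible for $s=0$ too, because the stabilizer of $e$ fixes no nonzero element of $\g$. By~\eqref{eq-gauge}, $h*u\in M$ and $\xi(h*u)=\Ad(h)\xi(u)$. The function $\langle\xi(u),\xi(h*u)\rangle$ equals $1$ at $t$ and is smaller than $1$ at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-congruence}(a)]
The hypersurface $M$ is closed, hence complete. The map $\Phi$ is a fibration with contractible total space and simply connected base. So its fibres are connected, and so is $M$. Irreducibility follows from~\eqref{eq-normal} and Lemma~\ref{lema-conormals}(b).

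The map $u\mapsto\xi(u)$ is smooth with values in $H^1([0,1],\g)$, which embeds compactly in $H$. Hence $A=-dn$ is compact, and $\eta(u,s)=u+sn(u)$ is Fredholm. To see that $\eta$ is proper on $M\times[-r,r]$, suppose that $\eta(u_k,s_k)$ converges. This point is the first component of $\Theta_{s_k}(u_k,\nu(\Phi(u_k)))$, and the second component lies in $S^{N-1}$. Along a subsequence both components and $s_k$ converge. Applying $\Theta_{-s_k}$ shows that $u_k$ converges.

We next compute the spectrum of $A$. Let $Q_0=\{(p,\nu(p)):p\in Q\}$ and let $Q_s$ be its image under the geodesic flow at time $s$. Identify $M$ with $\pi^{-1}(Q_0)$. Then $\eta(\cdot,s)$ is the diffeomorphism $\Theta_s:\pi^{-1}(Q_0)\to\pi^{-1}(Q_s)$ followed by the projection to $H$. Its differential is $1-sA$. So $\ker(1-sA)$ is isomorphic to the space of vectors of the form $(0,\dot z)$ that are tangent to $\pi^{-1}(Q_s)$. Under $d\pi$ these correspond bijectively to the vectors $(0,\dot z)$ tangent to $Q_s$. The latter correspond in turn to the kernel of the differential of $p\mapsto\cos s\,p+\sin s\,\nu(p)$. If $A^Q$ is the shape operator of $Q$, we conclude that
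\[
\dim\ker(1-sA)=\dim\ker(\cos s-\sin s\,A^Q).
\]
By Theorem~\ref{teo-Muenzner}, the nonzero eigenvalues of $A$ at every point are
\[
\frac1{\theta+j\pi/d},\quad\text{with multiplicity }m_{j\bmod2},\qquad j\in\mathbf Z .
\]

It remains to consider the kernel of $A$. Let $x,y$ be the pair that defines $\xi(u)$, and let $v\in H$ satisfy $vx=vy=0$ almost everywhere. Then $x$ and $y$ also solve the equations for $u+sv$. So this line lies in $M$, and $n$ is constant along it. Such $v$ form an infinite dimensional space, so $\ker A$ is infinite dimensional at every point. The compact self-adjoint operators $A$ are therefore all orthogonally equivalent.
\end{proof}

\begin{rem}\label{rem-transnormal}
By Lemma~\ref{lema-submersion}, the single function $f=F\circ\Phi$ satisfies $|\grad f|^2=d^2(1-f^2)$ in every $V_\omega$. Its level sets are the leaves of a singular riemannian foliation of $V_\omega$ whose sections are the normal lines of $M$.
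\end{rem}

The proof of part~(b) takes three steps. We show that the set $\DD$ determines the multiplication operators, then that an isometry acts pointwise, and then that it respects the order of the interval up to reversal.

\begin{lema}\label{lema-algebra}
Let $S$ be a bounded invertible operator on $H$ with $S\DD=\DD$. Then $a\mapsto SaS^{-1}$ is an automorphism of the algebra $L^\infty[0,1]$ of scalar multiplication operators.
\end{lema}

\begin{proof}
Let $\QQ$ be the space of bounded symmetric bilinear forms $q$ on $H$ for which $q(\xi,\xi)$ is constant on $\DD$. Let $\mathcal A$ be the set of bounded operators $P$ such that
\[
q(Pv,w)=q(v,Pw)\qquad\text{for all }q\in\QQ\text{ and }v,w\in H .
\]
Composition with $S$ permutes $\QQ$, so $S\mathcal AS^{-1}=\mathcal A$. We show that $\mathcal A=L^\infty[0,1]$.

Let $q\in\QQ$, let $\xi,\eta\in\DD$, and let $X\subset[0,1]$ be measurable. Both $1_X\xi+1_{X^c}\eta$ and $1_X\xi-1_{X^c}\eta$ lie in $\DD$, so $q(1_X\xi,1_{X^c}\eta)=0$. By Lemma~\ref{lema-conormals}(b) this holds for all $\xi,\eta\in H$. Hence $1_X\in\mathcal A$, and therefore $L^\infty[0,1]\subset\mathcal A$.

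Conversely, let $P\in\mathcal A$. For $a\in L^\infty[0,1]$ the form $(a\,\cdot,\cdot)$ belongs to $\QQ$. By~\eqref{eq-Pluecker}, so does $(\alpha\,\cdot,\cdot)$ for every constant four-form $\alpha$. Taking $a=1$ shows that $P$ is self-adjoint, and it follows that $P$ commutes with every $a$ and every $\alpha$. Thus $P$ is multiplication by a bounded function with values in $\operatorname{End}(\g)$. These values are scalars by Lemma~\ref{lema-commutant}.
\end{proof}

Let now $T:V_\omega\to V_{\tilde\omega}$ be a surjective isometry with $T(M)=M_{\tilde Q}$, and write $Tu=Lu+u_0$. Objects attached to $\tilde Q$ and $\tilde\omega$ carry a tilde. As $M$ is connected, we can choose the normal field $\tilde\nu$ so that $Ln(u)=\tilde n(Tu)$ for all $u\in M$.

\begin{lema}\label{lema-pointwise}
There are a measure preserving automorphism $\varphi$ of $[0,1]$ and a measurable map $U:[0,1]\to\pm\Ad(O(N))$ such that
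\[
(Lv)(t)=U(t)\,v(\varphi(t)),\qquad \tilde\omega(t)=U(t)\,\omega(\varphi(t))\,U(t)^{-1}.
\]
Moreover $L\xi(u)=\tilde\xi(Tu)$ for all $u\in M$.
\end{lema}

\begin{proof}
Put $S=(L^*)^{-1}$. That $L$ is an isometry means $L^*(1+\tilde\omega)^{-1}L=(1+\omega)^{-1}$. Taking inverses,
\begin{equation}\label{eq-cometric}
S^*(1+\tilde\omega)S=1+\omega,\qquad\text{that is,}\qquad(1+\tilde\omega)S=L(1+\omega).
\end{equation}
Together with~\eqref{eq-normal} this gives $S\xi(u)=\tilde\xi(Tu)$. So $S\CC=\tilde\CC$, and $S\DD=\DD$ by Lemma~\ref{lema-conormals}(b).

By Lemma~\ref{lema-algebra} and von Neumann's theorem, $SaS^{-1}=a\circ\varphi$ for some $\varphi$. Regard each $\zeta\in\g$ as a constant function and define $U(t)\in\operatorname{End}(\g)$ by $U(t)\zeta=(S\zeta)(t)$. Then $(Sv)(t)=U(t)v(\varphi(t))$ for bounded $v$, and by continuity for all $v\in H$. Letting $\zeta$ run through a countable dense subset of $\OO$, we see that $U(t)\OO\subset\OO$ almost everywhere. The same reasoning applies to $S^{-1}$. Hence $U(t)$ is invertible and $U(t)\OO=\OO$ almost everywhere. By Lemma~\ref{lema-Chow}, $U(t)\in\pm\Ad(O(N))$.

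Evaluate the first identity of~\eqref{eq-cometric}, as a quadratic form, on $1_X\zeta$ with $\zeta\in\OO$. Both $1_X\zeta$ and $S(1_X\zeta)$ have decomposable values, so the four-forms drop out. What remains says that $\varphi^{-1}(X)$ and $X$ have the same measure. Therefore $S$ is orthogonal with respect to $(\cdot,\cdot)$, and $L=S$. Now~\eqref{eq-cometric} reads $\tilde\omega L=L\omega$, which is the formula for $\tilde\omega$.
\end{proof}

\begin{lema}\label{lema-order}
After changes on null sets, either $\varphi(t)=t$ for all $t$ or $\varphi(t)=1-t$ for all $t$. Moreover $U=\varepsilon\Ad(h)$ with a constant sign $\varepsilon$ and a path $h:(0,1)\to O(N)$ that is locally of class $H^1$.
\end{lema}

\begin{proof}
Consider the functions $a\in C[0,1]$ for which $a\circ\varphi$ agrees almost everywhere with a continuous function on $[0,1]$. They form a closed subalgebra that contains the constants. For $\xi,\eta\in\CC$ we have $\langle\xi,\eta\rangle\circ\varphi=\langle L\xi,L\eta\rangle$, and $L\xi,L\eta\in\tilde\CC$ are continuous. By Lemma~\ref{lema-conormals}(c) and the Stone--Weierstrass theorem, the subalgebra is all of $C[0,1]$.

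Taking $a(t)=t$ shows that $\varphi$ has a continuous representative. So does $\varphi^{-1}$, by symmetry. Thus $\varphi$ is a measure preserving homeomorphism of $[0,1]$, which leaves the two stated possibilities.

Let $J\subset(0,1)$ be a compact interval and let $\zeta\in\OO$. By Lemma~\ref{lema-conormals}(a), some $\xi\in\CC$ equals $\zeta$ on $\varphi(J)$. On $J$ we then have $U\zeta=L\xi$, which is of class $H^1$. So $U$ is locally of class $H^1$ on $(0,1)$. The compact sets $\Ad(O(N))$ and $-\Ad(O(N))$ are disjoint, because $-1$ is not an automorphism of $\g$. Hence the sign is constant, and we obtain $h$ by lifting through the covering $O(N)\to\Ad(O(N))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-congruence}(b)]
A gauge transformation with $h\cdot\omega=\tilde\omega$ is an isometry from $V_\omega$ onto $V_{\tilde\omega}$. If also $h(0)e=e$, then $\Phi(h*u)=h(1)\Phi(u)$ by~\eqref{eq-gauge}. So the three conditions are sufficient.

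Conversely, let $T$ be as above. For $u\in H$ put $\hat u=u$ if $\varphi(t)=t$, and put $\hat u(t)=-u(1-t)$ otherwise. In both cases
\[
Tu=\delta\Ad(h)\hat u+u_0
\]
for a sign $\delta$. For $u\in M$, the path $\hat\xi=\xi(u)\circ\varphi$ has derivative $[\hat u,\hat\xi]$ by~\eqref{eq-Lax}. So the derivative of $\tilde\xi(Tu)=\varepsilon\Ad(h)\hat\xi$ is $[\Ad(h)\hat u+\dot hh^{-1},\tilde\xi(Tu)]$. By~\eqref{eq-Lax} it also equals $[Tu,\tilde\xi(Tu)]$. Hence
\begin{equation}\label{eq-compare}
\bigl[(1-\delta)\Ad(h)\hat u+\dot hh^{-1}-u_0,\ \Ad(h)\hat\xi\bigr]=0
\end{equation}
almost everywhere.

On a compact interval $J\subset(0,1)$, Lemma~\ref{lema-conormals}(a) lets us take $\hat u=0$ and $\hat\xi$ equal to any constant in $\OO$. Since $\OO$ spans $\g$ and $\g$ has no center, \eqref{eq-compare} gives $u_0=\dot hh^{-1}$. In particular $h$ extends to an $H^1$-path on $[0,1]$. Next we take $\hat\xi$ nonconstant, so that $[\hat u,\hat\xi]\neq0$, and obtain $\delta=1$. We have shown that $Tu=h*\hat u$.

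Put $e'=h(0)^{-1}e$. Suppose that $\varphi(t)=1-t$. Then $g_{\hat u}(t)=g_u(1-t)g_u(1)^{-1}$. By~\eqref{eq-gauge}, the equality $T(M)=M_{\tilde Q}$ says that
\[
ke\in Q\iff h(1)k^{-1}e'\in\tilde Q\qquad\text{for all }k\in SO(N).
\]
The right hand side is unchanged when $k$ is multiplied on the left by an element that fixes $e'$. So $Q$ is invariant under the stabilizer of $e'$. This makes $Q$ a hypersphere, contrary to our assumption.

Therefore $\varphi(t)=t$ and $Tu=h*u$. Lemma~\ref{lema-pointwise} gives $h\cdot\omega=\tilde\omega$, and now
\[
ke\in Q\iff h(1)ke'\in\tilde Q\qquad\text{for all }k\in SO(N).
\]
The nonempty proper subset $\{k:ke\in Q\}$ of $SO(N)$ is thus invariant under right multiplication by the stabilizers of $e$ and of $e'$. These generate $SO(N)$ unless $e'=\pm e$. Replacing $h$ by $-h$ changes neither $T$ nor $h\cdot\omega$, so we may assume $h(0)e=e$. The last equivalence then says $h(1)Q=\tilde Q$.
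\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-congruence}(c)]
For $\omega=0$, $M$ is the lift of the hypersurface $\{k:ke\in Q\}$ of $SO(N)$.

Let $\omega\ne0$. Consider the continuous map
\[
\Psi:M\to L^2([0,1],\Lambda^4\R^N),\qquad\Psi(u)=g_u^{-1}\cdot\omega .
\]
By part~(b), every symmetry of $M$ is a gauge transformation with $h\cdot\omega=\omega$. By~\eqref{eq-gauge} it satisfies $\Psi(h*u)=h(0)\cdot\Psi(u)$. If $M$ were a lift up to euclidean factors, Lemma~\ref{lema-cocompact} and the compactness of $O(N)$ would make $\Psi(M)$ relatively compact.

By Lemma~\ref{lema-commutant}, there are an element $Z$ of a fixed basis of $\g$ and a compact interval $J\subset(0,1)$ such that $Z\cdot\omega\neq0$ in $L^2(J,\Lambda^4\R^N)$. Here $Z$ acts by the derivative of the action of $SO(N)$. For each integer $k\ge1$, extend the path $\exp(ktZ)$, $t\in J$, to an $H^1$-path in $SO(N)$ that starts at $1$ and ends at an element sending $e$ into $Q$. This path is $g_{u_k}$ for some $u_k\in M$, and
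\[
\Psi(u_k)(t)=\exp(-ktZ)\cdot\omega(t)\qquad\text{for }t\in J .
\]
In $L^2(J,\Lambda^4\R^N)$ all these functions have the norm of $\omega$. By the Riemann--Lebesgue lemma they converge weakly to the pointwise projection of $\omega$ onto the kernel of $Z$, whose norm is strictly smaller. So no subsequence converges in norm, and $\Psi(M)$ is not relatively compact.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

We first construct a path of four-forms without symmetries. Partition $[0,1]$ into measurable sets $X_I$, one for each set $I$ of four indices, so that every $X_I$ meets every nondegenerate interval in a set of positive measure. To do this, choose pairwise disjoint Cantor sets of positive measure, one for each $I$ inside each interval with rational endpoints, and add the rest of $[0,1]$ to one of the $X_I$. Define
\[
\omega_*(t)=\alpha_I\qquad\text{for }t\in X_I .
\]
The operator norm of $\omega_*(t)$ is $1$ for all $t$.

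\begin{lema}\label{lema-rigid}
Let $a$ be a positive measurable function and let $h:[0,1)\to O(N)$ be continuous. If $h(0)e=e$ and $h\cdot(a\omega_*)=a\omega_*$ almost everywhere, then $h=1$.
\end{lema}

\begin{proof}
For each $I$, the set of those $t$ for which $h(t)$ fixes $\alpha_I$ is closed and dense in $[0,1)$. So every $h(t)$ fixes all four-forms, and $h(t)=\pm1$ by Lemma~\ref{lema-commutant}. The sign is constant, and it is positive because $h(0)e=e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $k\ge1$ let $\beta_k$ be a smooth function with compact support in the interval $(1-2^{-k},1-2^{-k-1})$ that takes the value $1$. For a sequence $\sigma\in\{0,1\}^{\mathbf N}$ put
\[
h_\sigma=\exp\Bigl(\sum_k\sigma_k\beta_k\;e_1\wedge e_2\Bigr),\qquad
\omega_\sigma=\tfrac12\,h_\sigma\cdot\omega_*\in\Omega .
\]
The map $\sigma\mapsto\omega_\sigma$ is continuous for the $L^2$-topology. We claim that the hypersurfaces $M_Q\subset V_{\omega_\sigma}$ and $M_Q\subset V_{\omega_\tau}$ are congruent if and only if $\sigma$ and $\tau$ differ in finitely many places.

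If they differ in finitely many places, then $h=h_\tau h_\sigma^{-1}$ is smooth and equals $1$ near both endpoints. It gives a congruence by Theorem~\ref{teo-congruence}(b).

Conversely, a congruence is given by a continuous path $h$ on $[0,1]$ with $h(0)e=e$ and $h\cdot\omega_\sigma=\omega_\tau$. Lemma~\ref{lema-rigid}, applied to $h_\tau^{-1}hh_\sigma$, shows that $h=h_\tau h_\sigma^{-1}$ on $[0,1)$. So $h(1-2^{-k})=1$ for all $k$, while $h$ takes one of the values $\exp(\pm e_1\wedge e_2)$ on the $k$-th interval whenever $\sigma_k\neq\tau_k$. By continuity at $1$, this happens for only finitely many $k$. The claim follows.

Each function $\sigma\mapsto I_j(\omega_\sigma)$ is therefore Borel and is unchanged when finitely many entries of $\sigma$ are changed. By Kolmogorov's zero-one law, it is almost surely constant for the uniform product measure. Hence all these functions are constant on one set of full measure. This set is uncountable, and by the claim each congruence class accounts for only countably many of its elements.
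\end{proof}

\section{Proof of Theorem~\ref{teo-family}}

We choose $Q$ with multiplicities $(m_0,m_1)$ as follows. If $m_0+m_1\ge3$, let $Q$ be a product of round spheres $S^{m_0}\times S^{m_1}$ in $S^{m_0+m_1+1}$. If $m_0=m_1=1$, let $Q\subset S^4$ be Cartan's hypersurface, a principal orbit of $SO(3)$ on the traceless symmetric $3\times3$ matrices of norm one. In both cases $N\ge5$ and $Q$ is not a hypersphere.

\begin{proof}[Proof of Theorem~\ref{teo-family}]
Let $a$ range over the open subset of $L^\infty[0,1]$ defined by
\[
0<\operatorname*{ess\,inf}a\le\operatorname*{ess\,sup}a<1 .
\]
Then $a\omega_*\in\Omega$, and multiplication by $(1+a\omega_*)^{-1/2}$ is an isometry from $V_{a\omega_*}$ onto $H$. Define
\[
M_a=(1+a\omega_*)^{-1/2}M_Q\subset H .
\]
By Theorem~\ref{teo-congruence}(a), the $M_a$ are complete connected irreducible isoparametric hypersurfaces with multiplicities $(m_0,m_1)$, and they have the same principal curvatures.

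If $M_a$ and $M_b$ are congruent, then $h\cdot(a\omega_*)=b\omega_*$ for some path $h$ in $O(N)$, by Theorem~\ref{teo-congruence}(b). Taking operator norms pointwise gives $a=b$. This proves (a). Assertion (b) follows from Theorem~\ref{teo-congruence}(b) and Lemma~\ref{lema-rigid}, and assertion (c) follows from Theorem~\ref{teo-congruence}(c).
\end{proof}

\begin{rem}
The hypersurfaces $Q$ just used are homogeneous, so $M_Q\subset H$ is one of the homogeneous examples of~\cite{Te95}. As $a\to0$, the operators $(1+a\omega_*)^{-1/2}$ tend to the identity in norm. Thus these homogeneous examples are not rigid: linear maps arbitrarily close to the identity carry them to isoparametric hypersurfaces with the same principal curvatures and no symmetries.
\end{rem}

\end{document}
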